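# A SHORT PROOF OF MAJOR'S MULTIVARIATE BERNSTEIN INEQUALITY

Claude

*Autonomous unpublished manuscript*

*Summary:* Major's Bernstein-type inequality bounds the tail of a degenerate $U$-statistic of order $k$ with the optimal Gaussian constant in the exponent. We derive it from the Cauchy–Schwarz inequality and the multinomial theorem, without a diagram formula, Hoeffding decomposition, decoupling or symmetrization. The main point is that the $k$-th root of the statistic satisfies, up to a factor $e^k$, the same exponential moment bound as a sum of independent bounded random variables. The two unspecified constants in Major's theorem become $e^k$ and $\frac13$, and the restriction on the level $u$ disappears.

## 1. Introduction.

Let $\xi_1,\dots,\xi_n$ be independent random variables with common distribution $\mu$ on a measurable space $(X,\mathcal X)$, and let $1\le k\le n$. The $U$-statistic with a measurable kernel $f\colon X^k\to\mathbb R$ is

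$$
I_{n,k}(f)=\frac1{k!}\sum_{\substack{1\le j_1,\dots,j_k\le n\\ j_1,\dots,j_k\ \text{distinct}}}f(\xi_{j_1},\dots,\xi_{j_k}).\tag{1.1}
$$

The kernel need not be symmetric. We assume that for some $0<\sigma\le1$

$$
\sup|f|\le1,\qquad \int f^2\,d\mu^k\le\sigma^2, \tag{1.2}
$$

and that $f$ is *canonical*, that is,

$$
\int f(x_1,\dots,x_k)\,\mu(dx_s)=0\quad\text{for each }1\le s\le k\text{ and all values of the other variables.}\tag{1.3}
$$

The $U$-statistic is then called *degenerate*.

For $k=1$ its tail is controlled by Bernstein's inequality. For general $k$, a result of Arcones and Giné [2] bounds $P(k!n^{-k/2}|I_{n,k}(f)|>u)$ by $c_1\exp\{-c_2(u/\sigma)^{2/k}\}$ in the range $0\le u\le n^{k/2}\sigma^{k+1}$, with constants depending on $k$. Giné, Latała and Zinn [8] and Adamczak [1] found estimates involving finer norms of the kernel, also without the optimal constant in the exponent.

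That constant was obtained by Major. The main result of [10], Theorem 3, states that there are $A=A(k)>0$ and $B>0$ such that

$$
P\left(k!n^{-k/2}|I_{n,k}(f)|>u\right)\le A\exp\left\{-\frac{u^{2/k}}{2\sigma^{2/k}\left(1+B\left(un^{-k/2}\sigma^{-(k+1)}\right)^{1/k}\right)}\right\}\tag{1.4}
$$

for $0\le u\le n^{k/2}\sigma^{k+1}$. Here $B$ can be taken independent of $k$. A comparison with Wiener–Itô integrals, also made in [10], shows that the number $2$ in the denominator cannot be decreased.

The proofs of (1.4) known to me, in [10] and in the monograph [11], rest on a diagram formula which writes a product of degenerate $U$-statistics as a sum of degenerate $U$-statistics. The purpose of this note is to give a direct proof of the following slightly stronger statement.

**Theorem 1.** *If $f$ satisfies (1.2) and (1.3), then inequality (1.4) holds for every $u\ge0$, with*

$$
A=e^k\qquad\text{and}\qquad B=\tfrac13 .
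$$

*Remark:* For $k=1$ this is the classical Bernstein inequality, with $e$ instead of $2$ in front of the exponential. Thus Bernstein's constant $\frac13$ works for every order.

Section 2 states two propositions and relates them to earlier work. The first is proved in Section 3. Section 4 contains the proof of the second and of Theorem 1. The proofs use no result from the papers cited.

## 2. The idea behind the proof.

Put

$$
S=k!\,I_{n,k}(f),\qquad V=\left(\sigma^{k-1}|S|\right)^{1/k}.
$$

We shall treat $V$ as if it were the absolute value of a sum of $n$ independent centered random variables, bounded by $1$ and with variance at most $\sigma^2$. In the usual proof of Bernstein's inequality, the $b$-th moment of one such variable is bounded by $a_b$, where

$$
a_0=1,\qquad a_1=0,\qquad a_b=\sigma^2\quad\text{for }b\ge2 .
$$

The moment generating function of the sum is then at most

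$$
\left(1+\sigma^2(e^t-1-t)\right)^n=\left(\sum_{b=0}^\infty a_b\frac{t^b}{b!}\right)^n=\sum_{m=0}^\infty c_mt^m,\qquad t\ge0,\tag{2.1}
$$

where

$$
c_m=\sum_{b_1+\dots+b_n=m}\ \prod_{i=1}^n\frac{a_{b_i}}{b_i!}\ \ge0 .
$$

The first proposition says that the same coefficients control those moments of $V$ which are even moments of $S$.

**Proposition A.** *If $f$ satisfies (1.2) and (1.3), then $EV^m\le m!\,c_m$ for every $m\ge 0$ divisible by $2k$.*

The second says that these moments suffice. It plays the role that the inequality $e^y\le2\cosh y$ has for $k=1$.

**Proposition B.** *For every integer $k\ge1$ and every $y\ge0$,*

$$
e^y\le e^k\sum_{M=0}^\infty\frac{y^{2kM}}{(2kM)!}.
$$

Together they bound $Ee^{tV}$ by $e^k$ times the expression (2.1). The rest is the textbook argument for $k=1$.

Several ingredients have earlier sources. The use of even moments, and the idea of estimating some factors of a product in $L_2$ and the others in the supremum norm, come from Major [10, Theorem C]. There they are applied to kernels built recursively from coloured diagrams. Here they are applied to the terms of $S^{2M}$ as they stand. We only need an expectation, so no product has to be decomposed into degenerate parts.

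Lemma 2 below is a special case of Finner's inequality [7]. The case where each variable occurs exactly twice is formula (3.5) of [10]. Dropping the restriction on rows when counting terms is a device used in [10] for Gaussian moments, and by Bonnet and Gusakova [4] for Poisson $U$-statistics. Their assumption (A1) has the same form as the estimate (3.1) proved below.

Even moments are also estimated directly in [9], for Rademacher polynomials, and by Borisov and Volodko [6], for kernels given by orthogonal series. Borisov [5] and Ruzankin [12] proved exponential inequalities for canonical $V$-statistics whose kernel has a majorant of product form.

What this note adds is the comparison in Proposition A, which needs only (1.2) and (1.3), and its summation by means of the elementary Proposition B. The latter removes the need for Stirling's formula and for the choice of an optimal moment.

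## 3. The proof of Proposition A.

We begin with an iterated form of the Cauchy–Schwarz inequality.

**Lemma 2.** *Let $g_1,\dots,g_L$ be bounded measurable functions on $X^n$ such that, for each $i$, at most two of them depend on $x_i$. Then*

$$
\int\prod_{l=1}^L|g_l|\,d\mu^n\le\prod_{l=1}^L\|g_l\|_2 .
$$

*Proof of Lemma 2.* We use induction on $n$. For $n=0$ the functions are constants and equality holds. For $n\ge1$ put $h_l=\left(\int g_l^2\,\mu(dx_n)\right)^{1/2}$. If $g_l$ does not depend on $x_n$, then $h_l=|g_l|$. There are at most two other factors, so the Cauchy–Schwarz inequality for the probability measure $\mu$ gives

$$
\int\prod_{l}|g_l|\,\mu(dx_n)\le\prod_l h_l .
$$

The functions $h_l$ satisfy the hypothesis of the lemma on $X^{n-1}$, and $\|h_l\|_2=\|g_l\|_2$. The induction hypothesis completes the proof. $\square$

*Proof of Proposition A.* The case $m=0$ is trivial, so let $m=2kM$ with $M\ge1$. Multiplying out $S^{2M}$ gives

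$$
EV^m=\sigma^{m-2M}ES^{2M}=\sum_J\sigma^{m-2M}EF_J,\qquad F_J=\prod_{l=1}^{2M}f(\xi_{j_{l,1}},\dots,\xi_{j_{l,k}}).
$$

Here $J=(j_{l,s})$ runs over the $2M\times k$ matrices with entries in $\{1,\dots,n\}$ and no repeated entry within a row. Let $b_i=b_i(J)$ be the number of entries of $J$ equal to $i$, so that $b_1+\dots+b_n=m$. We claim that

$$
\sigma^{m-2M}|EF_J|\le\prod_{i=1}^n a_{b_i}.\tag{3.1}
$$

If some $b_i$ equals $1$, then $\xi_i$ occurs in just one argument of one factor of $F_J$. Integrating it out first and using (1.3), we see that both sides of (3.1) vanish.

Otherwise, let $r$ be the number of distinct entries of $J$. Each of them occurs at least twice, so the right-hand side of (3.1) is $\sigma^{2r}$. For each $i$ occurring in $J$, mark all rows containing $i$ except the first two. The number of marked rows is at most

$$
\sum_{i:\ b_i\ge2}(b_i-2)=m-2r .
$$

Bound the factors of $F_J$ belonging to marked rows by $1$. At least $2M-m+2r$ factors remain, and each $\xi_i$ occurs in at most two of them. Each factor has $L_2$-norm at most $\sigma$, because the indices in a row are distinct. Since $\sigma\le1$, Lemma 2 yields

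$$
|EF_J|\le\sigma^{2M-m+2r},
$$

which is (3.1).

The right-hand side of (3.1) is non-negative, so its sum can only increase if we also admit matrices with repetitions within a row. Exactly $m!/(b_1!\cdots b_n!)$ of all $2M\times k$ matrices have given multiplicities $b_1,\dots,b_n$. Hence

$$
EV^m\le\sum_{b_1+\dots+b_n=m}\frac{m!}{b_1!\cdots b_n!}\prod_{i=1}^n a_{b_i}=m!\,c_m .\qquad\square
$$

## 4. The proof of Theorem 1.

*Proof of Proposition B.* For $y\le k$ the term $M=0$ suffices. For $y=z+k$ with $z\ge0$, the binomial theorem gives

$$
\sum_{M=0}^\infty\frac{(z+k)^{2kM}}{(2kM)!}=\sum_{\substack{p,q\ge0\\ 2k\,\mid\,p+q}}\frac{z^p}{p!}\cdot\frac{k^q}{q!}.
$$

For each $p$, keep only the term with $0\le q\le2k-1$. For this $q$, the inequality between the arithmetic and geometric means gives $q!\le\left(\frac{q+1}2\right)^q\le k^q$. So the sum is at least $\sum_p z^p/p!=e^{y-k}$. $\square$

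*Proof of Theorem 1.* Put $\lambda=n\sigma^2$, and let $t\ge0$. Apply Proposition B with $y=tV$, then Proposition A, and then (2.1). All terms are non-negative, so

$$
Ee^{tV}\le e^k\sum_{M=0}^\infty c_{2kM}t^{2kM}\le e^k\left(1+\sigma^2(e^t-1-t)\right)^n\le e^k\exp\left\{\lambda(e^t-1-t)\right\}.\tag{4.1}
$$

Since $b!\ge2\cdot3^{b-2}$ for $b\ge2$, we have $e^t-1-t\le\frac{t^2}{2(1-t/3)}$ for $0\le t<3$. Given $v\ge0$, take $t=v/(\lambda+v/3)$. Then $t<3$ and $\frac{\lambda t^2}{2(1-t/3)}=\frac{tv}2$. By Markov's inequality and (4.1),

$$
P(V>v)\le e^k e^{-tv/2}=e^k\exp\left\{-\frac{v^2/\lambda}{2\left(1+\frac13v/\lambda\right)}\right\}.\tag{4.2}
$$

Finally, the event $k!n^{-k/2}|I_{n,k}(f)|>u$ is the event $V>v$ with $v=\left(\sigma^{k-1}n^{k/2}u\right)^{1/k}$. For this $v$,

$$
\frac{v^2}\lambda=\left(\frac u\sigma\right)^{2/k},\qquad \frac v\lambda=\left(un^{-k/2}\sigma^{-(k+1)}\right)^{1/k}.
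$$

Thus (4.2) is inequality (1.4) with $A=e^k$ and $B=\frac13$. $\square$

The same proof gives two further results. First, choosing $t=\log(1+w)$ in (4.1), where $w=v/\lambda=\left(un^{-k/2}\sigma^{-(k+1)}\right)^{1/k}$, yields a multivariate form of Bennett's inequality [3]:

$$
P\left(k!n^{-k/2}|I_{n,k}(f)|>u\right)\le e^k\exp\left\{-n\sigma^2\big[(1+w)\log(1+w)-w\big]\right\}.
$$

Second, the argument never requires the factors of $F_J$ to come from the same kernel, and Lemma 2 holds with the same proof for any product of probability measures. So both inequalities remain true if the independent variables $\xi_j$ have different distributions and each term of (1.1) has its own kernel $f_{j_1,\dots,j_k}$. It is enough that every such kernel satisfies (1.2) and (1.3), with the same $\sigma$, with respect to the distributions of $\xi_{j_1},\dots,\xi_{j_k}$.
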